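\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{known}{Theorem}
\renewcommand{\theknown}{\Alph{known}}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bG}{\mathbf G}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bw}{\mathtt w}
\newcommand{\bv}{\mathtt v}
\newcommand{\un}{\mathbf 1}
\newcommand{\e}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dG}{\boldsymbol\delta_{\mathrm{GHP}}}

\title{\textsc{Limits of multiplicative inhomogeneous random graphs:\\ necessary and sufficient conditions}}
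\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study critical multiplicative (rank-one) random graphs in the general regime of Aldous and Limic. Broutin, Duquesne and Wang gave sufficient conditions for finitely many of the largest components to converge in the Gromov--Hausdorff--Prokhorov sense. We determine exactly when convergence holds, in the product, uniform and $\ell^p$ topologies. A single extinction condition on a Galton--Watson process is necessary for the tightness of any one large component, and sufficient for the uniform convergence of all of them. In particular it implies the convergence of the diameter of the graph. Convergence in $\ell^p$ is equivalent to an integral test, which gives the range $p>3$ under a third moment condition and $p>(\tau-1)/(\tau-3)$ for power-law degrees of exponent $\tau\in(3,4)$. We also show that components can be ranked by their numbers of vertices with no further hypothesis.
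\end{abstract}

\section{Introduction}

\noindent\textbf{Motivation and model.}
Let $\bw=(w_j)$ be a finite nonincreasing sequence of positive weights and write $\sigma_q(\bw)=\sum_jw_j^q$. In the \emph{multiplicative graph} $\cG_\bw$, two vertices $i\neq j$ are joined with probability $1-\exp(-w_iw_j/\sigma_1(\bw))$, independently for distinct pairs. Aldous \cite{Al} and Aldous \& Limic \cite{AL} found the scaling limits of the masses of the critical components. Their geometry was first described in particular regimes \cite{ABG,BSW,BHS}. Broutin, Duquesne \& Wang \cite{BDW1,BDW} then constructed a general family of compact limit spaces. They proved that, if two hypotheses are added to those of Aldous \& Limic, any fixed number of the largest components converge to these spaces in the Gromov--Hausdorff--Prokhorov (GHP) sense.

That theorem leaves three questions open. Are the added hypotheses necessary? What happens to the components of large rank, which must be controlled to say anything about the diameter of the whole graph? Is the further hypothesis used in \cite{BDW} to rank components by cardinality needed? We answer all three.

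\medskip
\noindent\textbf{Overview of the results.}
Consider weights $\bw_n$ in the regime of Aldous \& Limic, with distances divided by $b_n/a_n$ and masses by $b_n$. The graph is locally approximated by a Galton--Watson process. Our condition $\mathbf{(T)}$ says that, for \emph{every} $\delta>0$, this process started from $\lfloor a_n\rfloor$ individuals dies out within $\delta b_n/a_n$ generations with probability bounded away from $0$. Theorem \ref{main} is a dichotomy.
\begin{itemize}
\item[--] If $\mathbf{(T)}$ holds, the components converge uniformly in their rank. The height process converges uniformly on $[0,\infty)$, and the diameter of the graph converges.
\item[--] If $\mathbf{(T)}$ fails, none of the large components is tight, even for the Gromov--Hausdorff topology.
\end{itemize}
Theorem \ref{lp} characterises convergence in $\ell^p$ by an integral test on the discrete branching mechanism. Theorem \ref{cont} is the corresponding zero--one law for the limit spaces.

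Both directions rest on one exploration. Each vertex is marked at a random time, at a rate equal to its mass. The components that are still unmarked at a late time live in a strongly subcritical random set of vertices. Two applications of Harris' inequality bound the number of those that contain a long path. In the other direction, we show that a breadth-first search from the marked vertices survives almost as well as the Galton--Watson process. If $\mathbf{(T)}$ fails, this produces a large total mass of light components of large diameter, and a sprinkling attaches many of them to each large component.

\medskip
\noindent\textbf{Discussion.}
\textit{The quantifier in the extinction condition.} Hypothesis $\mathbf{(C4)}$ of \cite{BDW} is printed with ``there exists $\delta$''. It serves there only to apply the limit theorem for height processes of Duquesne \& Le Gall \cite[Theorem 2.3.1]{DLG}, which requires it for every $\delta$. We quote \cite{BDW} under this stronger hypothesis only. Proposition \ref{example} shows that one value of $\delta$ is not enough.

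\smallskip
\noindent\textit{Scope.} We do not reprove the convergence of finitely many components under $\mathbf{(T)}$, which is the theorem of \cite{BDW}. We do not study the weaker Gromov--Prokhorov topology, in which convergence may hold although $\mathbf{(T)}$ fails; see \cite{BHS,BR2}.

\medskip
\noindent\textbf{Organisation of the paper.}
Section \ref{results} states the results and compares them with earlier work. Section \ref{prelim} introduces the exploration. Sections \ref{upper} and \ref{lower} contain the upper and lower bounds. The limit theorems are proved in Section \ref{proofs}, and the examples are treated in Section \ref{examples}.

\section{Main results}\label{results}

\noindent\textbf{Notation.}
Let $\dG$ be the GHP distance between pointed compact measured metric spaces, as in \cite[Section 2.3]{BDW}. (Numbered references to \cite{BDW} are to the arXiv version of February 2020.) Let $\mathbf 0$ be the one-point space with no mass. Then
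\begin{equation}\label{size}
\tfrac12\max(\diam X,\operatorname{mass}X)\le\dG(X,\mathbf 0)\le\diam X+\operatorname{mass}X .
\end{equation}
For $p\in[1,\infty)$, let $\bbG_p$ be the space of sequences $(X_r)_{r\ge1}$ with $(\dG(X_r,\mathbf 0))_r\in\ell^p$. Its metric is the $\ell^p$ norm of $(\dG(X_r,X'_r))_r$. We define $\bbG_\infty$ in the same way, using the supremum norm and sequences that tend to $\mathbf 0$.

\subsection{The asymptotic regime.}
Let $\bw_n=(w^{(n)}_j)$ have $\mathbf j_n$ positive terms, let $a_n,b_n>0$, and set
\[
\e_n=\frac{a_n}{b_n},\qquad \kappa_n=\frac{a_nb_n}{\sigma_1(\bw_n)},\qquad \alpha_n=\frac1{\e_n}\Big(1-\frac{\sigma_2(\bw_n)}{\sigma_1(\bw_n)}\Big),\qquad \bv_n=(v^{(n)}_j)=\frac{\bw_n}{a_n}.
\]
Fix $\alpha\in\mathbb R$, $\beta\ge0$, $\kappa>0$ and a nonincreasing nonnegative sequence $\mathbf c=(c_j)\in\ell^3$, such that $\beta>0$ or $\mathbf c\notin\ell^2$. This is the parameter range of \cite{AL}. We assume throughout that
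\begin{equation}\tag*{$\mathbf{(AL)}$}
\begin{gathered}
a_n\to\infty,\quad \e_n\to0,\quad b_n/a_n^2\to\beta_0\in[0,\infty),\quad \kappa_n\to\kappa,\\
\alpha_n\to\alpha,\qquad \kappa_n\sigma_3(\bv_n)\to\beta+\kappa\sigma_3(\mathbf c),\qquad v_j^{(n)}\to c_j\ \text{ for all }j .
\end{gathered}
\end{equation}
These are the a priori assumptions and conditions $\mathbf{(C1)}$--$\mathbf{(C3)}$ of \cite{BDW}. With $f(x)=e^{-x}-1+x$, set
\[
\psi_n(\lambda)=\alpha_n\lambda+\kappa_n\sum_jv^{(n)}_jf(\lambda v^{(n)}_j),\qquad \psi(\lambda)=\alpha\lambda+\tfrac12\beta\lambda^2+\kappa\sum_jc_jf(\lambda c_j).
\]
Then $\psi_n\to\psi$ locally uniformly \cite[Proposition 2.1]{BDW}, and $\psi(\lambda)/\lambda\to\infty$ as $\lambda\to\infty$. \emph{Grey's condition} is $\int^\infty d\lambda/\psi(\lambda)<\infty$. Next set
\[
F_n(\lambda)=\lambda-\e_n\psi_n(\lambda)=\kappa_n\e_n\sum_jv^{(n)}_j\big(1-e^{-\lambda v^{(n)}_j}\big),\qquad u_n(k)=F_n^{\circ k}(a_n).
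\]
Our extinction condition is
\begin{equation}\tag*{$\mathbf{(T)}$}
\limsup_{n\to\infty}u_n(\lfloor\delta/\e_n\rfloor)<\infty\qquad\text{for every }\delta>0 .
\end{equation}
Indeed, let $\mathcal Z^n$ be a Galton--Watson process started from $\lfloor a_n\rfloor$, whose offspring law is Poisson with mean $w_j^{(n)}$ with probability $w_j^{(n)}/\sigma_1(\bw_n)$. The offspring generating function is $s\mapsto1-F_n(a_n(1-s))/a_n$, so $\bP(\mathcal Z^n_k=0)=(1-u_n(k)/a_n)^{\lfloor a_n\rfloor}$. Thus $\mathbf{(T)}$ says that $\liminf_n\bP(\mathcal Z^n_{\lfloor\delta/\e_n\rfloor}=0)>0$ for every $\delta>0$.

The \emph{mass} of a set $A$ of vertices is $m(A)=b_n^{-1}\sum_{j\in A}w_j^{(n)}$. Let $\cG^n_1,\cG^n_2,\dots$ be the components of $\cG_{\bw_n}$ in nonincreasing order of mass. Let $\bG^n$ be the sequence of these components, equipped with $\e_n$ times the graph distance and with the measure $m$, and completed by copies of $\mathbf 0$.

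\begin{known}[{\cite[Proposition 7]{AL}; see \cite[Proposition 2.9 and Section 5.2]{BDW}}]\label{thAL}
The sequence $(m(\cG^n_r))_{r\ge1}$ converges weakly in $\ell^2$ to a sequence $(\zeta_r)_{r\geq1}$ such that a.s.\ $\zeta_1>\zeta_2>\dots>0$.
\end{known}

In \cite{BDW}, the graph $\cG_\bw$ is built from a load process $Y^\bw$, a height process $\cH^\bw$ and a list $\Pi_\bw$ of pinching times. We use only the following features. Each component has a rooted spanning tree, and it is visited during one excursion interval of $\cH^\bw$, whose length is the weight of the component. On that interval, $\cH^\bw-1$ is the depth of the visited vertex. The vertices visited at times $s<t$ of the interval are within distance $\cH^\bw_s+\cH^\bw_t-2\inf_{[s,t]}\cH^\bw$. The root of the tree is the distinguished point of the component.

Under Grey's condition, \cite{BDW1,BDW} define analogues $Y,\cH,\Pi$ and the \emph{continuous multiplicative graph} $\bG=(\bG_r)_{r\ge1}$. The process $\cH$ is continuous and not identically $0$, and $\bG_r$ has mass $\zeta_r$.

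\begin{known}[{\cite[Theorems 2.4, 2.5 and 2.8]{BDW}}]\label{thBDW}
Assume Grey's condition and $\mathbf{(T)}$. Then
\begin{equation}\label{coding}
\big(a_n^{-1}Y^{\bw_n}_{b_n\cdot},\ \e_n\cH^{\bw_n}_{b_n\cdot},\ b_n^{-1}\Pi_{\bw_n}\big)\longrightarrow(Y,\cH,\Pi)
\end{equation}
weakly, for the product of the Skorokhod, locally uniform and coordinatewise topologies. For each $r$, the endpoints of the excursion interval of $\cG^n_r$, divided by $b_n$, converge weakly. Moreover $\bG^n\to\bG$ weakly for the product GHP topology. This remains true if $m$ is replaced by $b_n^{-1}$ times the counting measure, the components being still ranked by mass.
\end{known}

\subsection{Convergence of the multiplicative graphs.}
Let $\widehat\bG^n$ be defined as $\bG^n$, but with $b_n^{-1}$ times the counting measure. In $\widehat\bG^n$ the components may be ranked either by mass or by number of vertices; our statements hold for both choices.

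\begin{thm}\label{main}
Under $\mathbf{(AL)}$, the following are equivalent.
\begin{itemize}
\item[(a)] Condition $\mathbf{(T)}$ holds.
\item[(b)] For at least one $r\ge1$, the metric spaces $\bG^n_r$ are tight for the Gromov--Hausdorff topology.
\item[(c)] Grey's condition and \eqref{coding} hold.
\item[(d)] Grey's condition holds and $\bG^n\to\bG$ weakly in $\bbG_\infty$.
\end{itemize}
In that case, $\widehat\bG^n\to\bG$ weakly in $\bbG_\infty$, and
\begin{equation}\label{diamcv}
\e_n\max_r\diam\cG^n_r\longrightarrow\max_r\diam\bG_r<\infty\qquad\text{weakly.}
\end{equation}
Moreover, there is a coupling in which $\sup_{t\ge0}|\e_n\cH^{\bw_n}_{b_nt}-\cH_t|\to0$ in probability.
\end{thm}
\noindent\textbf{Proof.} See Section \ref{pfmain}. \hfill$\blacksquare$

\medskip
For $p\in[1,\infty)$, consider the condition
\begin{equation}\tag*{$\mathbf{(T}_p\mathbf)$}
\lim_{y\to\infty}\limsup_{n\to\infty}I_n(y)=0,\qquad\text{where}\quad I_n(y)=\int_y^{a_n}\frac{\lambda^p}{\psi_n(\lambda)^{p-1}}\,d\lambda .
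\end{equation}

\begin{thm}\label{lp}
Assume $\mathbf{(AL)}$ and let $p\in[1,\infty)$. Then $\mathbf{(T}_p\mathbf)$ holds if and only if Grey's condition holds and $\bG^n\to\bG$ weakly in $\bbG_p$. The same convergence holds for $\widehat\bG^n$ if and only if $\mathbf{(T}_p\mathbf)$ holds and $\mathbf j_n=o(b_n^p)$.
\end{thm}

\begin{thm}\label{cont}
Assume Grey's condition and let $p\in[1,\infty)$. Then $\sum_r(\diam\bG_r)^p$ is a.s.\ finite if $\int^\infty\lambda^p\psi(\lambda)^{1-p}d\lambda<\infty$, and a.s.\ infinite otherwise.
\end{thm}
\noindent\textbf{Proof.} See Section \ref{pflp} for both theorems. \hfill$\blacksquare$

\subsection{Checking the conditions.}
It is shown in \cite[Proposition 2.3]{BDW} that the extinction hypothesis follows from
\begin{equation}\tag*{$\mathbf{(I)}$}
\lim_{y\to\infty}\limsup_{n\to\infty}\int_y^{a_n}\frac{d\lambda}{\psi_n(\lambda)}=0 .
\end{equation}
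By (iii) below, $\mathbf{(I)}$ is in fact necessary and sufficient in Theorem \ref{main} as soon as the average weight stays bounded away from $0$.

\begin{prop}\label{criteria}
Assume $\mathbf{(AL)}$.
\begin{itemize}
\item[(i)] $\mathbf{(T)}$ implies Grey's condition.
\item[(ii)] $\mathbf{(I)}$ holds if and only if $\mathbf{(T)}$ holds and $\e_n\log a_n\to0$.
\item[(iii)] If $\liminf_n\sigma_1(\bw_n)/\mathbf j_n>0$, then $\mathbf{(I)}$ and $\mathbf{(T)}$ are equivalent.
\item[(iv)] $\mathbf{(T}_p\mathbf)$ implies $p>3$ and $\mathbf{(I)}$.
\end{itemize}
\end{prop}
\noindent\textbf{Proof.} See Section \ref{iter}. \hfill$\blacksquare$

\begin{cor}\label{cases}
(i) If $\mathbf{(AL)}$ holds with $\beta_0>0$, then $\bG^n\to\bG$ in $\bbG_p$ if and only if $p>3$.

(ii) Let $\bw_n$ be the power-law weights of \cite[Lemma 2.10]{BDW}, built from the quantiles of a law whose tail is regularly varying of index $-\rho$, where $\rho=\tau-1\in(2,3)$. Then $\bG^n\to\bG$ in $\bbG_p$ if and only if $p>\rho/(\rho-2)$.
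\end{cor}

\begin{prop}\label{example}
There are weights satisfying $\mathbf{(AL)}$ with $\psi(\lambda)=\lambda^2/2$, for which $\liminf_n\bP(\mathcal Z^n_{\lfloor\delta/\e_n\rfloor}=0)>0$ when $\delta=3/2$, but $\mathbf{(T)}$ fails.
\end{prop}
\noindent\textbf{Proof.} See Section \ref{examples} for both statements. \hfill$\blacksquare$

\subsection{Connections with previous results.}
\noindent\textbf{The general regime.} The closest work is \cite{BDW}. Its limit theorem is in the product topology, and an extension to $\ell^p$-type spaces is announced there as future work. Ranking by cardinality is obtained there under the assumption $\sqrt{\mathbf j_n}=o(b_n)$, which Theorem \ref{main} removes. Blanc-Renaudie \cite{BR1,BR2} treats trees with a fixed degree sequence, and connected graphs with a fixed surplus. For trees he proves GHP convergence under an analogue of $\mathbf{(I)}$, which he expects to be nearly optimal; he also has a Grey-type criterion for the compactness of the limit trees. Those results concern one connected object and sufficient conditions for its convergence.

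\smallskip
\noindent\textbf{Finite third moment.} For Erd\H os--R\'enyi graphs, convergence in $\ell^4$ and \eqref{diamcv} are due to Addario-Berry, Broutin \& Goldschmidt \cite{ABG}; see \cite{ABGM} for the measures. Bhamidi, Sen \& Wang \cite{BSW} extended this to $n$ weights with three converging moments, assuming that $w^{(n)}_1=o(n^{1/48-\eta})$ for some $\eta>0$ and that the smallest weight is polynomially bounded below. Here $a_n=n^{1/3}$, $b_n=n^{2/3}$ and $\beta_0=1$. So Corollary \ref{cases} (i) needs only $w^{(n)}_1=o(n^{1/3})$ in place of these two assumptions, and it gives the exact range of $p$.

\smallskip
\noindent\textbf{Power laws.} Convergence in the product GHP topology is proved in \cite{BHS,BDW}, and for configuration models in \cite{BDHS}. Diameter estimates under specific assumptions on the weights also appear in work on minimum spanning trees \cite{BS,Sa}.

\smallskip
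\noindent\textbf{Methods.} The exponential clocks of Section \ref{explo} go back to \cite{Al,AL} and, for epidemics, to Sellke \cite{Se}. The marks are the ghost field of percolation theory \cite{AB}. Domination of $\cG_\bw$ by a branching process is classical \cite{NR}, as are sprinkling and Harris' inequality \cite{Ha}.

\section{Preliminary results on the discrete model}\label{prelim}

Replacing $b_n$ by $b_n/\kappa_n$ multiplies $\e_n$, distances and masses by $\kappa_n$, divides $\psi_n$ by $\kappa_n$ and leaves $F_n$ unchanged. It preserves $\mathbf{(AL)}$, with new parameters, and the conditions $\mathbf{(T)}$, $\mathbf{(T}_p\mathbf)$ and $\mathbf{(I)}$. \emph{We therefore assume that $\kappa_n=1$ in Sections \ref{prelim}--\ref{lower}.} The conclusions used later are unaffected by this change, apart from the values of constants.

We write $\cG,\e,v_j,F,u$ without the index $n$, which is always assumed large. The letters $C,c$ denote positive constants that may depend on the sequence of weights and on $p$, but not on $n$. Let $\bbD=\{1,2,4,\dots\}$. Now $\{i,j\}$ is an edge with probability $1-e^{-\e v_iv_j}$, and
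\[
m(\{j\})=\e v_j,\quad \sigma_1(\bv_n)=b_n,\quad \e\sigma_2(\bv_n)=1-\e\alpha_n,\quad \sigma_3(\bv_n)\le C,\quad \sigma_1(\bw_n)=a_n^2/\e .
\]

\subsection{The iterates of $F$.}\label{iter}
The function $F$ is increasing and concave, with $F(0)=0$ and $F(\infty)=a_n$. Hence $u$ is nonincreasing and $u(k)=F^{\circ(k+1)}(\infty)$. Set
\[
\varphi_n(\lambda)=\frac{\psi_n(\lambda)}\lambda=\alpha_n+\sum_jv_j^2\int_0^1(1-e^{-\lambda v_js})\,ds,\qquad\text{so that}\quad F'(\lambda)\le\frac{F(\lambda)}\lambda=1-\e\varphi_n(\lambda).
\]
The function $\varphi_n-\alpha_n$ is increasing and concave, and it vanishes at $0$. Fix $y_0\in\bbD$ such that $\varphi_n(y_0)\ge1+|\alpha_n|$ for all large $n$. Then, for $\lambda\ge y_0$ and $R\ge1$,
\begin{equation}\label{phi}
1\le\varphi_n(\lambda)\le\min(1/\e,\,C\lambda),\qquad \varphi_n(\lambda)\le\varphi_n(R\lambda)\le2R\,\varphi_n(\lambda).
\end{equation}

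\begin{lem}\label{iterates}
Let $k\ge0$ and $\lambda\ge y_0$.
\begin{itemize}
\item[(i)] $u(k)\ge\lambda(F(\lambda)/\lambda)^{k+1}$. If $\lambda\le a_n$, then $u(k)\ge\lambda(F(\lambda)/\lambda)^k$.
\item[(ii)] If $u(k)>\lambda$, then $\e k\le\int_\lambda^{a_n}dx/\psi_n(x)$.
\item[(iii)] If $2y_0\le y\le\lambda\le a_n$, $\e\varphi_n(\lambda)\le\frac12$ and $u(k)\le y$, then $\int_y^\lambda dx/\psi_n(x)\le8\e k$.
\end{itemize}
\end{lem}
\begin{proof}
For (i), iterate the bound $F(x)\ge xF(\lambda)/\lambda$, valid for $x\le\lambda$. For (ii), note that for $i<k$,
\[
\e=\frac{u(i)-u(i+1)}{\psi_n(u(i))}\le\int_{u(i+1)}^{u(i)}\frac{dx}{\psi_n(x)} .
\]
For (iii), let $x_i=F^{\circ i}(\lambda)\le u(i)$. As long as $x_i>y$, we have $x_{i+1}\ge x_i/2\geq y_0$, so $\psi_n(x_{i+1})\ge\psi_n(x_i)/8$ by \eqref{phi}. Hence $\int_{x_{i+1}}^{x_i}dx/\psi_n(x)\le8\e$. There are at most $k$ such indices.
\end{proof}

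\begin{proof}[Proof of Proposition \ref{criteria}]
Assume $\mathbf{(T)}$ and fix $\delta>0$. Choose $y\ge2y_0$ with $u(\lfloor\delta/\e\rfloor)\le y$ for large $n$. Let $\lambda_n=\sup\{\lambda\le a_n:\e\varphi_n(\lambda)\le\frac12\}$, which tends to $\infty$. Lemma \ref{iterates} (iii) gives $\int_y^{\lambda_n}dx/\psi_n\le8\delta$, and (i) follows by Fatou's lemma. It also gives $\int_y^{a_n}dx/\psi_n\le8\delta+2\e\log a_n$, which proves one half of (ii). Conversely, $\mathbf{(I)}$ implies $\mathbf{(T)}$ by Lemma \ref{iterates} (ii), and $\e\log(a_n/y)\le\int_y^{a_n}dx/\psi_n$ by \eqref{phi}.

In (iii), suppose that $\sigma_1(\bw_n)\ge2c\,\mathbf j_n$. The weights larger than $c$ then carry at least half of $\sigma_1(\bw_n)$, so $F(a_n)\ge\theta a_n$ with $\theta=(1-e^{-c})/2$. Thus $u(k)\ge\theta^ka_n$, and $\mathbf{(T)}$ forces $\e\log a_n\to0$.

In (iv), the integrand of $I_n$ is $\lambda\varphi_n(\lambda)^{1-p}\ge c\lambda^{2-p}$, so $p>3$. Choose $y\geq y_0$ with $I_n(y)\le1$ for large $n$. Integrating over $[\lambda/2,\lambda]$ gives $\varphi_n(\lambda)\ge c\lambda^{2/(p-1)}$ on $[2y,a_n]$, whence $\mathbf{(I)}$.
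\end{proof}

\subsection{Exploration from a random set of vertices.}\label{explo}
Let the $\xi_j$ be independent exponential variables with rates $\e v_j$, independent of $\cG$. For $h>0$, call $j$ \emph{$h$-marked} if $\xi_j\le h$. Let $U_h$ be the union of the components that contain no $h$-marked vertex, and set $\tau_h=\e h+m(U_h^c)$. For $i\ge1$, let $\Gamma_i$ be the set of vertices at distance $i-1$ from the set of $h$-marked vertices. Set
\[
Z_0=h,\qquad Z_i=\sum_{j\in\Gamma_i}v_j,\qquad S_{-1}=0,\qquad S_i=\e(Z_0+\dots+Z_i).
\]
Separately, let the $E_j$ be independent exponential variables with rates $v_j$, and set
\[
V_t=\{j:E_j>t\},\qquad B(t)=\frac t\e-\sum_jv_j\un_{\{E_j\le t\}},\qquad T_h=\inf\{t:B(t)\ge h\}.
\]

\begin{lem}\label{clocks}
Fix $h>0$. The sequence $(\Gamma_i)$ has the same law as the one defined recursively by $\Gamma_{i+1}=\{j:S_{i-1}<E_j\le S_i\}$, $i\geq0$. The pair $(U_h,\tau_h)$ has the same law as $(V_{T_h},T_h)$. Given $U_h$, the edges inside $U_h$ have their unconditional law.
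\end{lem}
\begin{proof}
In both constructions, given $\Gamma_1,\dots,\Gamma_i$, each remaining vertex $j$ joins $\Gamma_{i+1}$ independently with probability $1-e^{-\e v_jZ_i}$. The search never examines a pair inside $U_h$. In the second construction, $S_{i+1}=\e h+m(V_{S_i}^c)$. So $(S_i)$ is eventually constant, and its limit solves $B(t)=h$. By induction, $B(t)\ge h$ implies $S_i\le t$ for all $i$. Hence the limit is $T_h$.
\end{proof}

\begin{lem}\label{walk}
For $t\ge y_0$, we have $\bE[B(t)]=\psi_n(t)$, $\operatorname{Var}B(t)\le Ct$ and $\bE[\sup_{[0,t]}|B|]\le C\psi_n(t)$.
\end{lem}
\begin{proof}
The mean is $(t-F(t))/\e$ and the variance is at most $t\sigma_3(\bv_n)$. Write
\[
B(s)=\alpha_ns+\sum_jv_j^2(s-E_j)_+-\sum_jv_j\big(\un_{\{E_j\le s\}}-v_j(s\wedge E_j)\big).
\]
The first sum is nondecreasing, with mean $\psi_n(s)-\alpha_ns$. The second is a centred martingale with variance at most $s\sigma_3(\bv_n)$. We conclude by Doob's inequality, since $\psi_n(t)\ge t\ge1$.
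\end{proof}

\section{Upper bounds on the small components}\label{upper}

All paths are self-avoiding. Let $L(\cC)\geq\diam\cC$ be the number of edges of a longest path in the component $\cC$. Every vertex of $\cC$ starts a path with at least $L(\cC)/2$ edges: go to a longest path by a shortest route, then follow it to its farther end.

\subsection{Long paths in components that are marked late.}
For a deterministic set $V$ of vertices, let
\[
\Phi_k(V)=\sum_{j\in V}\e v_j\,\bP(\text{some path with $k$ edges starts at $j$ and stays in $V$}).
\]
This is a nondecreasing function of $V$.

\begin{lem}\label{paths}
For $t\ge0$ and $0\le l\le k$, we have $\bE[\Phi_k(V_t)]\le u(l)F'(t)^{k-l}$.
\end{lem}
\begin{proof}
Take $V_t$ independent of $\cG$. Let $\pi_k(j)$ be the probability that some path with $k$ edges starts at $j$ and has all its other vertices in $V_t$. Then $x_k:=\bE[\Phi_k(V_t)]=\sum_j\e v_je^{-tv_j}\pi_k(j)$.

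The event defining $\pi_{k+1}(j)$ is a union, over the second vertex $i$ of the path, of events that are increasing in the edge set and in $V_t$. The $i$-th event has probability at most $(1-e^{-\e v_iv_j})e^{-tv_i}\pi_k(i)$. Harris' inequality, and the bound $1-q(1-e^{-x})\ge e^{-qx}$ for $q\in[0,1]$, give $1-\pi_{k+1}(j)\ge e^{-v_jx_k}$. Therefore
\[
x_{k+1}\le\sum_j\e v_je^{-tv_j}(1-e^{-v_jx_k})\le\min\big(F(x_k),\,F'(t)x_k\big).
\]
Since $x_0\le a_n$, we use the first bound $l$ times and then the second.
\end{proof}

For a component $\cC$, set $\xi(\cC)=\min_{j\in\cC}\xi_j$ and $\tau(\cC)=\tau_{\xi(\cC)-}$, the left limit.

\begin{lem}\label{late}
Let $y\in\bbD$, $y\ge y_0$ and $k\ge1$. The expected number $N_k(y)$ of components $\cC$ with $\tau(\cC)\ge y$ and $L(\cC)\ge2k-1$ satisfies
\[
N_k(y)\le C\sum_{t\in\bbD,\,t\ge y}\psi_n(t)\min_{0\le l\le k}u(l)F'(t)^{k-l}.
\]
\end{lem}
\begin{proof}
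Given $\cG$, the first mark of $\cC$ falls on $j\in\cC$ during $dh$ with probability $\e v_je^{-hm(\cC)}dh$, independently of the marks of the other components. Moreover $e^{-hm(\cC)}=\bP(j\in U_h\mid\cG)$. If $L(\cC)\ge2k-1$, then $j$ starts a path with $k$ edges. By Lemma \ref{clocks},
\begin{align*}
N_k(y)&\le\int_0^\infty\bE\big[\un_{\{\tau_h\ge y\}}\Phi_k(U_h)\big]dh=\bE\int_0^\infty\un_{\{T_h\ge y\}}\Phi_k(V_{T_h})\,dh\\
&\le\sum_{t\in\bbD,\,t\ge y}\bE\big[\Phi_k(V_t)\,\mathrm{Leb}\{h:t\le T_h<2t\}\big].
\end{align*}
If $t\le T_h<2t$, then $B(t)\le h\le B(t)+D_t$, where
\[
D_t=\sup_{s\le t}\big(B(t+s)-B(t)\big)=\sup_{s\le t}\Big(\frac s\e-\sum_{j\in V_t}v_j\un_{\{E_j-t\le s\}}\Big).
\]
By lack of memory, $\bE[D_t\mid V_t]$ is a nonincreasing function of $V_t$. As $V_t$ has a product law, Harris' inequality gives $\bE[\Phi_k(V_t)D_t]\le\bE[\Phi_k(V_t)]\,\bE[D_t]$. Finally $\bE[D_t]\le C\psi_n(t)$ by Lemma \ref{walk} and \eqref{phi}, and Lemma \ref{paths} applies.
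\end{proof}

The next lemma says that components of large rank tend to be marked late.

\begin{lem}\label{transfer}
Let $g_n$ be nonnegative functions of a component. For all $x>0$ and $y\ge y_0$,
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\bP\Big(\sum_{r>K}g_n(\cG^n_r)\ge x\Big)\le\frac2x\limsup_{n\to\infty}\bE\sum_{\cC:\,\tau(\cC)\ge y}g_n(\cC).
\]
\end{lem}
\begin{proof}
Fix $\gamma>0$. By Lemmas \ref{clocks} and \ref{walk}, $\bP(\tau_h<y)\le Cy^2/h$. So we can choose $h$, independent of $n$, such that the event $\{\bP(\tau_h<y\mid\cG)\le\frac14\}$ has probability at least $1-\gamma$. By Theorem \ref{thAL}, if $K$ is large then $m(\cG^n_K)\le1/(4h)$ with probability at least $1-\gamma$. On these two events, for every $r>K$,
\[
\bP\big(\tau(\cG^n_r)\ge y\mid\cG\big)\ge\bP\big(\xi(\cG^n_r)>h,\ \tau_h\ge y\mid\cG\big)\ge\tfrac12 .
\]
Apply Markov's inequality on the intersection of the two events, and let $\gamma\to0$.
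\end{proof}

\subsection{Tail estimates.}
\begin{prop}\label{tails}
Let $x>0$.
\begin{itemize}
\item[(i)] Under $\mathbf{(T)}$, $\ \lim_K\limsup_n\bP\big(\max_{r>K}\e L(\cG^n_r)>x\big)=0$.
\item[(ii)] Under $\mathbf{(T}_p\mathbf)$, $\ \lim_K\limsup_n\bP\big(\sum_{r>K}(\e L(\cG^n_r))^p>x\big)=0$.
\end{itemize}
\end{prop}
\begin{proof}
(i) Let $l=\lfloor x/(9\e)\rfloor$ and $k=4l+3$, so that $\e(2k-1)\le x$. By $\mathbf{(T)}$, $u(l)\le\Lambda$ for some $\Lambda$ independent of $n$. Lemma \ref{iterates} (i) gives $F'(t)^{l+1}\le\Lambda/t$ for $t\ge y_0$. Since $\psi_n(t)\le Ct^2$, Lemma \ref{late} yields
\[
N_k(y)\le C\sum_{t\in\bbD,\,t\ge y}t^2\Lambda(\Lambda/t)^3\le C\Lambda^4/y .
\]
Apply Lemma \ref{transfer} with $g_n=\un_{\{\e L>x\}}$ and let $y\to\infty$.

(ii) Recall that $p>3$. By Lemma \ref{transfer}, it suffices to prove that for fixed $y\in\bbD$, $y\ge4y_0$,
\begin{equation}\label{moment}
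\sum_{k\ge1}\e^pk^{p-1}N_k(y)\le CI_n(y/4),
\end{equation}
because the left side bounds $c\,\bE\sum_{\tau(\cC)\ge y}(\e L(\cC))^p$. We insert Lemma \ref{late}. Below, $t,s,z$ range over $\bbD$.

\emph{Terms with $t\ge2a_n$.} Take $l=0$. We have $\psi_n(t)\le t/\e$, $F'(t)\le a_n/t\le\frac12$, and
\[
\sum_ttF'(t)\le2\sum_t\big(F(t)-F(t/2)\big)\le2a_n .
\]
So these terms contribute at most $C\e^{p-1}a_n^2\sum_kk^{p-1}2^{-k}$. This is at most $CI_n(a_n/2)$, as $\varphi_n\le1/\e$.

\emph{Terms with $y\le t<2a_n$.} Take $l=\lfloor k/2\rfloor$, so that $F'(t)^{k-l}\le e^{-\e k\varphi_n(t)/2}$. For $s<a_n$, set $J(s)=3\sum_{s\le z<a_n}1/\varphi_n(z)$. If $u(l)>s\ge y$, then Lemma \ref{iterates} (ii) gives $\e k\le\e+2\int_s^{a_n}dx/\psi_n\le J(s)$. Hence
\[
u(l)\le t+\sum_{t\le s<a_n}s\,\un_{\{\e k\le J(s)\}} .
\]
Since $\e\varphi_n(t)\le1$, we have
\[
\sum_{k\ge1}\e^pk^{p-1}e^{-\e k\varphi_n(t)/2}\le C\varphi_n(t)^{-p},\qquad \sum_{1\le k\le J(s)/\e}\e^pk^{p-1}e^{-\e k\varphi_n(t)/2}\le\frac{2J(s)^{p-1}}{\varphi_n(t)} .
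\]
So these terms contribute at most
\[
C\sum_{y\le t<2a_n}t^2\varphi_n(t)^{1-p}+C\sum_{y\le t\le s<a_n}ts\,J(s)^{p-1}.
\]
By comparison with a geometric series, $J(s)\le C\max_{s\le z<a_n}(z/s)^{1/(p-1)}/\varphi_n(z)$. Thus $J(s)^{p-1}\le C\sum_{s\le z<a_n}(z/s)\varphi_n(z)^{1-p}$. Summing first over $t\le s$ and then over $s\le z$, we see that the second sum above is at most a constant times the first. Finally $t^2\varphi_n(t)^{1-p}\le C\int_{t/4}^{t/2}\lambda\varphi_n(\lambda)^{1-p}d\lambda$, which proves \eqref{moment}.
\end{proof}

\begin{lem}\label{count}
With probability tending to $1$, every component satisfies $\#\cC\le Cb_nm(\cC)+C\log b_n$.
\end{lem}
\begin{proof}
Condition on the presence of an edge $\{i,j\}$ and explore its component $\cC$ as in Lemma \ref{clocks}, starting from $Z_0=v_i+v_j$. This realises $\cC\setminus\{i,j\}$ as $\{l\ne i,j:E_l\le m(\cC)\}$. For an integer $q$, the variable $\#\{l:E_l\le q/b_n\}$ is a sum of independent Bernoulli variables with total mean at most $q$. So it exceeds $3q$ with probability at most $e^{-q}$. A union bound over $q\ge3\log b_n$ shows that the claimed inequality fails for $\cC$ with conditional probability at most $2b_n^{-3}$. The expected number of edges is at most $a_nb_n\le b_n^2$, and isolated vertices satisfy the inequality trivially.
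\end{proof}

\section{Lower bounds}\label{lower}

\subsection{The mass of the long components.}
Let $M_k$ be the total mass of the components of diameter at least $k$.

\begin{lem}\label{survival}
For all $k\le1/\e$ and $h>0$, we have $\bE[e^{-hM_k}]\le e^{-hu(k)}+C\sqrt h$.
\end{lem}
\begin{proof}
If $Z_{k+1}>0$, some component of diameter at least $k$ contains an $h$-marked vertex. Hence $\bE[e^{-hM_k}]\le\bP(Z_{k+1}=0)$. We use the construction of $(\Gamma_i)$ from the $E_j$, and set $\mathcal F_i=\sigma(\Gamma_1,\dots,\Gamma_i)$.

Fix $s>0$ and $\lambda\in(0,\infty]$, with the convention $e^{-\infty\cdot x}=\un_{\{x=0\}}$. Let $\omega_j=\e v_j(1-e^{-\lambda v_j})$, so that $\sum_j\omega_j=F(\lambda)$. Define
\[
\chi=1-\frac1{F(\lambda)}\sum_j\omega_je^{-sv_j}\un_{\{E_j>s\}}\in[0,1].
\]
The ratio $\omega_j/v_j^2$ is a nonincreasing function of $v_j$. So Chebyshev's sum inequality, with weights $v_j^2$, gives
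\[
\bE[\chi]\le2s\,\frac{\sum_j\omega_jv_j}{\sum_j\omega_j}\le2s\,\frac{\sigma_3(\bv_n)}{\sigma_2(\bv_n)}\le C\e s .
\]
On $\{S_i\le s\}\in\mathcal F_i$, we have $\e Z_i\le s$, so $1-e^{-\e v_jZ_i}\ge\e v_jZ_ie^{-sv_j}$. On this event,
\begin{align*}
\bE[e^{-\lambda Z_{i+1}}\mid\mathcal F_i]&\le\exp\Big(-\sum_{j:\,E_j>S_{i-1}}(1-e^{-\e v_jZ_i})(1-e^{-\lambda v_j})\Big)\\
&\le e^{-(1-\chi)F(\lambda)Z_i}\le e^{-F(\lambda)Z_i}+\chi ,
\end{align*}
the last step by convexity. Taking expectations,
\[
\bE[e^{-\lambda Z_{i+1}};\,S_i\le s]\le\bE[e^{-F(\lambda)Z_i};\,S_{i-1}\le s]+C\e s ,
\]
where $C$ does not depend on $\lambda$. Iterating $k+1$ times from $\lambda=\infty$ gives
\[
\bP(Z_{k+1}=0,\ S_k\le s)\le e^{-hu(k)}+Cs .
\]
Next, $\bE[Z_{i+1}\mid\mathcal F_i]\le(1-\e\alpha_n)Z_i$, so $\bE[S_k]\le Ch$ and $\bP(S_k>s)\le Ch/s$. Take $s=\sqrt h$.
\end{proof}

\subsection{Failure of tightness.}
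\begin{prop}\label{nontight}
Suppose that $\mathbf{(T)}$ fails. Then there are $\delta>0$ and a subsequence along which the following holds for all $\theta>0$ and $N\ge1$. With probability tending to $1$, every component of mass at least $\theta$ contains $N$ vertices at mutual distances at least $\delta/\e$.
\end{prop}
\begin{proof}
Choose $\delta\in(0,1]$ and a subsequence along which $u(k)\to\infty$, where $k=\lfloor\delta/\e\rfloor$.

\emph{Sprinkling.} Let $\widetilde\cG$ be the multiplicative graph with weights $(1-\e)\bw_n$. We obtain $\cG$ from it by adding, independently for each pair $\{i,j\}$, a Poisson number of \emph{extra} edges with mean $\e^2v_iv_j=m(\{i\})m(\{j\})$. Parallel edges do not affect distances.

With the scales $(1-\e)a_n$ and $b_n$, the graph $\widetilde\cG$ satisfies $\mathbf{(AL)}$ with $\alpha+1$ in place of $\alpha$. It has the same $v_j$, and $\widetilde F=(1-\e)F$. By concavity, $\widetilde u(k)\ge(1-\e)^{k+1}u(k)\to\infty$. By Lemma \ref{survival}, applied with arbitrarily small $h$, the total mass of the components of $\widetilde\cG$ of diameter at least $k$ tends to $\infty$ in probability.

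By Theorem \ref{thAL}, $Q=\sum_rm(\cG^n_r)^2$ is tight. Fix $q,R\ge1$ and $0<\eta\le\min(1,\theta/2)$. The components of $\widetilde\cG$ heavier than $\eta$ have total mass at most $Q/\eta$. So, with probability tending to $1$, we can select from $\widetilde\cG$ alone a family $\mathcal L$ of its components, each of diameter at least $k$ and mass at most $\eta$, with total mass in $[R,2R]$.

Delete the vertices of these components from $\cG$, and let $\mathcal D$ be the family of components of the remaining graph. Call the members of $\mathcal L\cup\mathcal D$ \emph{blocks}. Condition on $\widetilde\cG$ and on the extra edges between undeleted vertices. We work on the event $\sum_{\cB\in\mathcal D}m(\cB)^2\le q$, which contains $\{Q\le q\}$.

\emph{The graph of blocks.} The unrevealed extra edges form a multigraph $\mathcal K$ on the blocks, with independent Poisson multiplicities. The mean is $m(\cB)m(\cB')$ for distinct blocks that are not both in $\mathcal D$, and at most $m(\cB)^2$ for a loop at $\cB\in\mathcal L$. There are no other edges. Note that $s:=\sum_{\cB\in\mathcal L}m(\cB)^2\le2R\eta$. Take $\eta$ so small that $2R\eta(1+q)\le\frac12$.

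A path or cycle of $\mathcal K$ has no two consecutive blocks in $\mathcal D$. We sum over paths and cycles according to their number $i\ge1$ of blocks in $\mathcal L$, counting loops and double edges as cycles. Conditionally, this gives
\begin{gather*}
\bE[\text{number of cycles of }\mathcal K]\le\sum_{i\ge1}s^i(1+q)^i\le2s(1+q),\\
\bE\sum_{\cB\ne\cB'\text{ connected in }\mathcal K}m(\cB)m(\cB')\le\sum_{i\ge1}s^i(1+q)^{i+1}\le2s(1+q)^2 .
\end{gather*}
A component of $\cG$ of mass $x\ge\theta$ whose blocks all have mass at most $\theta/2$ contributes at least $x^2-x\theta/2\ge\theta^2/2$ to the last sum. Also, at most $4q/\theta^2$ blocks are heavier than $\theta/2$. They belong to $\mathcal D$, and each has a Poisson degree in $\mathcal K$ with mean at least $R\theta/2$.

Now choose $q$ large, then $R$ large, then $\eta$ small. With probability as close to $1$ as we wish, $\mathcal K$ is a forest and every component of $\cG$ of mass at least $\theta$ contains a block with $N$ neighbours $\cB_1,\dots,\cB_N$ in $\mathcal L$.

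Since $\mathcal K$ is a forest, the $N$ connecting edges are bridges of $\cG$, and distances within each $\cB_i$ are the same in $\cG$ as in $\widetilde\cG$. Each $\cB_i$ has a vertex at distance at least $k/2$ from the endpoint of its bridge. These $N$ vertices are at mutual distances at least $k+2\geq\delta/\e$.
\end{proof}

\subsection{The number of long components.}
\begin{prop}\label{many}
For every $\gamma>0$ there are $c,y_1>0$ such that the following holds for all large $n$ and all $\lambda\in[y_1,a_n]$. With probability at least $1-\gamma$, at least $c\lambda^2\varphi_n(\lambda)$ components satisfy $\e\diam\cC\ge c/\varphi_n(\lambda)$.
\end{prop}
\begin{proof}
\emph{Case 1: $\e\varphi_n(\lambda)\le\frac12$.} Let $k=\lfloor1/(\e\varphi_n(\lambda))\rfloor$. Then $1/(2\varphi_n(\lambda))\le\e k\le1$, and $u(k)\ge\lambda/4$ by Lemma \ref{iterates} (i). For $R\ge1$, Lemma \ref{survival} with $h=R/\lambda$ gives
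\begin{equation}\label{l1}
\bP(M_k\le\lambda/R)\le e\big(e^{-R/4}+C\sqrt{R/\lambda}\big).
\end{equation}
Now let $t=\lambda/(8R)$, assumed at least $y_0$, and let $h=\psi_n(t)/2$. Let $W$ be the total mass of the components of mass at least $1/h$. Given $\cG$, each of them contains an $h$-marked vertex with probability at least $1-e^{-1}$. By Markov's inequality for the unmarked mass, $\bP(\tau_h\ge W/4\mid\cG)\ge\frac12$. Lemmas \ref{clocks} and \ref{walk} and Chebyshev's inequality then give
\begin{equation}\label{l2}
\bP(W>4t)\le2\bP(T_h>t)\le2\bP(B(t)<h)\le Ct/\psi_n(t)^2\le C/t .
\end{equation}
Choose $R$ and then $y_1$ so that \eqref{l1} and \eqref{l2} sum to at most $\gamma$. Outside these two events, the components of diameter at least $k$ and mass less than $1/h$ have total mass at least $\lambda/(2R)$. Their number is at least $h\lambda/(2R)$, which is at least $c\lambda^2\varphi_n(\lambda)$ by \eqref{phi}.

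\emph{Case 2: $\e\varphi_n(\lambda)>\frac12$.} Write $\sigma=\sigma_1(\bw_n)$. As $\lambda^2\varphi_n(\lambda)\le a_n^2/\e=\sigma$, it suffices to show that, with probability tending to $1$, at least $c\sigma$ components contain an edge.

Since $\sigma_2(\bw_n)\le2\sigma$, the weights not exceeding $4$ sum to at least $\sigma/2$. Two such vertices $i,j$ form a component with probability at least $(1-e^{-w_iw_j/\sigma})e^{-8}$. So the expected number of components containing an edge is at least $c\sigma$. This number changes by at most $1$ when one edge is added or removed. By the Efron--Stein inequality its variance is at most $\sigma$, and $\sigma\to\infty$.
\end{proof}

\begin{lem}\label{sum}
Let $p,K\ge1$, $c>0$ and $y\in\bbD$, with $cy^2\ge4K$. Let $\phi\ge1$ be nondecreasing on a bounded interval $[y,\Lambda]$. Let $d(1)\ge d(2)\ge\dots\ge0$ be random, and suppose that $\bP\big(d(\lceil c\lambda^2\phi(\lambda)\rceil)\ge c/\phi(\lambda)\big)\ge1-\gamma$ for all $\lambda\in[y,\Lambda]$. Then
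\[
\bP\Big(\sum_{r>K}d(r)^p\ge\frac{c^{p+1}}8\int_y^\Lambda\lambda\phi(\lambda)^{1-p}d\lambda\Big)\ge1-2\gamma .
\]
\end{lem}
\begin{proof}
For $\lambda\in\bbD\cap[y,\Lambda]$, the intervals $(\frac14c\lambda^2\phi(\lambda),c\lambda^2\phi(\lambda)]$ are disjoint and lie above $K$. Each contains at least $\frac12c\lambda^2\phi(\lambda)$ integers. On the event in the hypothesis, these integers contribute at least $x_\lambda:=\frac12c^{p+1}\lambda^2\phi(\lambda)^{1-p}$ to the sum. By Markov's inequality, with probability at least $1-2\gamma$ the events that fail account for at most half of $\sum_\lambda x_\lambda$. Finally, the integral over $[\lambda,2\lambda\wedge\Lambda]$ is at most $2\lambda^2\phi(\lambda)^{1-p}$.
\end{proof}

\section{Limit theorems}\label{proofs}

We return to general $\kappa_n$, and keep the notation $\varphi_n(\lambda)=\psi_n(\lambda)/\lambda$. We use a standard fact. For $p\in[1,\infty]$, random elements $X^n$ of $\bbG_p$ converge weakly in $\bbG_p$ if and only if they converge weakly in the product topology and
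\begin{equation}\label{tail}
\lim_{K\to\infty}\limsup_{n\to\infty}\bP\big(\|(\dG(X^n_r,\mathbf 0))_{r>K}\|_p>x\big)=0\qquad\text{for all }x>0 .
\end{equation}
Sufficiency follows by truncating after $K$ terms. Necessity holds because compact subsets of the Polish space $\bbG_p$ have uniformly small tails. By \eqref{size}, condition \eqref{tail} can be checked separately for diameters and masses.

\subsection{Proof of Theorem \ref{main}.}\label{pfmain}
\emph{(a) implies (c) and (d).} Grey's condition holds by Proposition \ref{criteria} (i), so Theorem \ref{thBDW} applies. Proposition \ref{tails} (i) and Theorem \ref{thAL} give \eqref{tail} for $p=\infty$.

\emph{(d) implies (b).} This is immediate.

\emph{(b) implies (a).} By Theorem \ref{thAL}, $m(\cG^n_r)\ge\theta$ with probability at least $\frac12$ if $\theta$ is small. On a compact subset of the Gromov--Hausdorff space, the number of points at mutual distances at least $\delta$ is bounded. So if $\mathbf{(T)}$ fails, Proposition \ref{nontight} contradicts (b).

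\emph{(c) implies (a).} Suppose that (c) holds and $\mathbf{(T)}$ fails, and let $\delta$ be as in Proposition \ref{nontight}. Choose $s<t$ and $\gamma>0$ with $\bP(\min_{[s,t]}\cH>0)>2\gamma$. For large $n$, with probability at least $2\gamma$, the interval $[b_ns,b_nt]$ lies in the excursion interval of one component $\cC$, and then $m(\cC)\ge t-s$.

By Theorem \ref{thAL} and \eqref{coding}, there are $t',\eta>0$ such that the following holds with probability at least $1-\gamma$. First, $t+m(\cG^n_1)\le t'$. Second, $\e_n\cH^{\bw_n}_{b_n\cdot}$ oscillates by less than $\delta/2$ on each subinterval of $[0,t']$ of length at most $\eta$. So, with probability at least $\gamma$, the component $\cC$ exists and has at most $t'/\eta+1$ vertices at mutual distances at least $\delta/\e_n$. This contradicts Proposition \ref{nontight}.

\smallskip
Assume now that (a)--(d) hold. The limit \eqref{diamcv} follows from (d), since the largest diameter is a continuous function on $\bbG_\infty$.

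Consider $\widehat\bG^n$, first ranked by mass. Theorem \ref{thBDW} gives convergence in the product topology. Lemma \ref{count} and Theorem \ref{thAL} give \eqref{tail} for the counting measure, hence convergence in $\bbG_\infty$. In particular, $(b_n^{-1}\#\cG^n_r)_r\to(\zeta_r)_r$ in the supremum norm. The $\zeta_r$ are positive and strictly decreasing. So for each $K$, with probability tending to $1$, the two rankings have the same first $K$ terms. The remaining components then form the same set in both rankings. Hence convergence in the product topology and \eqref{tail}, for any $p$, pass from one ranking to the other.

Finally, $\cH^{\bw_n}\le1+L(\cG^n_r)$ on the excursion interval of $\cG^n_r$. By Theorem \ref{thBDW}, the intervals of the first $K$ components end at a time of order $b_n$ in probability. So Proposition \ref{tails} (i) gives
\[
\lim_{t\to\infty}\limsup_{n\to\infty}\bP\Big(\sup_{s\ge t}\e_n\cH^{\bw_n}_{b_ns}>x\Big)=0\qquad\text{for all }x>0 .
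\]
By the Portmanteau theorem, $\cH$ tends to $0$ at infinity. In a Skorokhod representation of \eqref{coding}, the convergence of the height processes is therefore uniform on $[0,\infty)$ in probability. \hfill$\blacksquare$

\subsection{Proof of Theorems \ref{lp} and \ref{cont}.}\label{pflp}
Let $d_n(1)\ge d_n(2)\ge\cdots$ be the diameters of the $\bG^n_r$ in nonincreasing order.

\begin{proof}[Proof of Theorem \ref{lp}]
Assume $\mathbf{(T}_p\mathbf)$. By Proposition \ref{criteria}, $p>3$ and $\mathbf{(T)}$ holds, so Theorem \ref{main} gives convergence in the product topology. Proposition \ref{tails} (ii) and Theorem \ref{thAL} give \eqref{tail} for $\bG^n$.

Conversely, suppose that $\bG^n$ or $\widehat\bG^n$ converges in $\bbG_p$, and fix $x>0$. For any ranking, the sum of the $p$-th powers of the diameters of rank larger than $K$ is at least $\sum_{r>K}d_n(r)^p$. So by \eqref{tail} there is $K$ with $\limsup_n\bP(\sum_{r>K}d_n(r)^p>x)<\frac12$. Apply Proposition \ref{many} with $\gamma=\frac14$, and Lemma \ref{sum} with $\phi=\varphi_n$ and $\Lambda=a_n$. For all large $y\in\bbD$, we get $\limsup_nI_n(y)\le8x/c^{p+1}$. As $c$ does not depend on $x$, this proves $\mathbf{(T}_p\mathbf)$.

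It remains to check \eqref{tail} for the counting measure under $\mathbf{(T}_p\mathbf)$. The graph has $O(b_n^2)$ edges in probability. By Lemma \ref{count}, with probability tending to $1$, the components of rank larger than $K$ that contain an edge contribute at most
\[
C\sum_{r>K}m(\cG^n_r)^p+O(b_n^{2-p}\log^pb_n)
\]
to $\sum_{r>K}(\#\cG^n_r/b_n)^p$, and the last term tends to $0$. There are $\mathbf j_n-O(b_n^2)$ isolated vertices, and each contributes $b_n^{-p}$. So \eqref{tail} holds if and only if $\mathbf j_n=o(b_n^p)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cont}]
We first build suitable weights, by a variant of the construction in \cite[Section 5.3.2]{BDW}. Let $\theta_n=\beta/\kappa+\sum_{j>n}c_j^3+1/n$. Let $\bv_n$ be the nonincreasing rearrangement of $c_1,\dots,c_n$ and of $\lceil\theta_nn^9\rceil$ terms equal to $n^{-3}$, with zeros omitted. Set
\[
b_n=\kappa\sigma_1(\bv_n),\qquad a_n=\frac{b_n}{\kappa\sigma_2(\bv_n)+\alpha},\qquad \bw_n=a_n\bv_n .
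\]
Then $\kappa_n=\kappa$, $\alpha_n=\alpha$, $a_n\sim n^3$, $b_n\sim\kappa\theta_nn^6$, and $\mathbf{(AL)}$ holds with $\beta_0=\beta$.

Recall that $f(x)\le x^2/2$ for $x\ge0$, and $f(x)\ge x^2/4$ on $[0,2]$. So for $\lambda\le a_n$, the terms equal to $n^{-3}$ contribute at least $\kappa\theta_n\lambda^2/4$ to $\psi_n(\lambda)$. The terms of $\psi(\lambda)$ that are absent from $\psi_n(\lambda)$ sum to at most $\kappa\theta_n\lambda^2/2$. Hence $\psi_n\ge\psi/4$ on $[y,a_n]$ for some fixed $y$. It follows that $\mathbf{(I)}$, and so $\mathbf{(T)}$, holds. If $\int^\infty\lambda^p\psi^{1-p}d\lambda<\infty$, then $\mathbf{(T}_p\mathbf)$ holds as well, and Theorem \ref{lp} shows that $\bG\in\bbG_p$ a.s.

Suppose that the integral diverges, and let $d(r)$ be the $r$-th largest diameter in $\bG$. The $r$-th largest diameter is continuous on $\bbG_\infty$, so $d_n(r)\to d(r)$ weakly by Theorem \ref{main}. Fix $\gamma>0$ and let $n\to\infty$ in Proposition \ref{many}, with $c$ replaced by $c/2$. By the Portmanteau theorem, the hypothesis of Lemma \ref{sum} holds for $d$ and $\phi(\lambda)=\psi(\lambda)/\lambda$, for some large $y$ and every $\Lambda$. Letting $\Lambda\to\infty$ gives $\bP(\sum_rd(r)^p=\infty)\ge1-2\gamma$, and $\gamma$ is arbitrary.
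\end{proof}

\section{Proof of Corollary \ref{cases} and Proposition \ref{example}}\label{examples}

\begin{proof}[Proof of Corollary \ref{cases}]
(i) If $\beta_0>0$, then $\psi_n(\lambda)\ge c\lambda^2-C\lambda$ on $[0,a_n]$ for large $n$, by \cite[Section 5.3.3]{BDW}. So $\mathbf{(T}_p\mathbf)$ holds for $p>3$. It fails for $p\le3$ by Proposition \ref{criteria} (iv).

(ii) These weights satisfy $\mathbf{(AL)}$ with $\beta=0$ and $c_j$ proportional to $j^{-1/\rho}$. It is shown in \cite[Section 6]{BDW} that for every small $\eta>0$ there is $c>0$ with $\psi_n(\lambda)-\alpha_n\lambda\ge c\lambda^{\rho-1-\eta}$ on $[1,a_n]$, for large $n$. So $\mathbf{(T}_p\mathbf)$ holds when $(p-1)(\rho-2)>2$, that is, when $p>\rho/(\rho-2)$. On the other hand, for $\lambda\ge1$,
\[
\psi(\lambda)\le\alpha\lambda+\kappa\sum_j\min(\lambda c_j^2,\lambda^2c_j^3)\le C\lambda^{\rho-1}.
\]
By Fatou's lemma, $\mathbf{(T}_p\mathbf)$ fails for $p\le\rho/(\rho-2)$. In both parts, Theorem \ref{lp} concludes.
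\end{proof}

\begin{proof}[Proof of Proposition \ref{example}]
Let $\bv_n$ have $n^3$ terms equal to $1/n$ and $n4^n$ terms equal to $2^{-n}$. Set $b_n=n^2+n2^n$, $a_n=(n+2^n)/2$ and $\bw_n=a_n\bv_n$. Then $\e_n=1/(2n)$, $\kappa_n=1$, $\alpha_n=0$ and $\sigma_3(\bv_n)\to1$. So $\mathbf{(AL)}$ holds with $\psi(\lambda)=\lambda^2/2$. Moreover
\[
F_n(\lambda)=\tfrac n2(1-e^{-\lambda/n})+2^{n-1}(1-e^{-\lambda2^{-n}}).
\]
On $[0,a_n]$ we have $F_n(\lambda)\ge\lambda/4$. Thus $u_n(\lfloor n/4\rfloor)\ge2^{-n/2}a_n\to\infty$, and $\mathbf{(T)}$ fails for $\delta=1/8$.

On the other hand, $F_n(\lambda)\le(n+\lambda)/2$, so $u_n(n)\le n+1$. For $\lambda\le2n$ we have $\psi_n(\lambda)\ge n^2f(\lambda/n)\ge\lambda^2/4$, which gives $1/F_n(\lambda)\ge1/\lambda+\e_n/4$. After $2n$ further iterations we get $u_n(3n)\le4$. Hence $\liminf_n\bP(\mathcal Z^n_{3n}=0)\ge e^{-4}$, and $3n=\delta/\e_n$ with $\delta=3/2$.
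\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{ABG} L.~Addario-Berry, N.~Broutin and C.~Goldschmidt. The continuum limit of critical random graphs. \emph{Probab. Theory Related Fields} 152 (2012), 367--406.
\bibitem{ABGM} L.~Addario-Berry, N.~Broutin, C.~Goldschmidt and G.~Miermont. The scaling limit of the minimum spanning tree of the complete graph. \emph{Ann. Probab.} 45 (2017), 3075--3144.
\bibitem{AB} M.~Aizenman and D.~J. Barsky. Sharpness of the phase transition in percolation models. \emph{Comm. Math. Phys.} 108 (1987), 489--526.
\bibitem{Al} D.~Aldous. Brownian excursions, critical random graphs and the multiplicative coalescent. \emph{Ann. Probab.} 25 (1997), 812--854.
\bibitem{AL} D.~Aldous and V.~Limic. The entrance boundary of the multiplicative coalescent. \emph{Electron. J. Probab.} 3 (1998), no.~3.
\bibitem{BDHS} S.~Bhamidi, S.~Dhara, R.~van der Hofstad and S.~Sen. Global lower mass-bound for critical configuration models in the heavy-tailed regime. arXiv:2005.02566.
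\bibitem{BHS} S.~Bhamidi, R.~van der Hofstad and S.~Sen. The multiplicative coalescent, inhomogeneous continuum random trees, and new universality classes for critical random graphs. \emph{Probab. Theory Related Fields} 170 (2018), 387--474.
\bibitem{BS} S.~Bhamidi and S.~Sen. Geometry of the minimal spanning tree in the heavy-tailed regime: new universality classes. arXiv:2009.10696.
\bibitem{BSW} S.~Bhamidi, S.~Sen and X.~Wang. Continuum limit of critical inhomogeneous random graphs. \emph{Probab. Theory Related Fields} 169 (2017), 565--641.
\bibitem{BR1} A.~Blanc-Renaudie. Limit of trees with fixed degree sequence. arXiv:2110.03378.
\bibitem{BR2} A.~Blanc-Renaudie. Limit of connected multigraph with fixed degree sequence. arXiv:2112.07725.
\bibitem{BDW1} N.~Broutin, T.~Duquesne and M.~Wang. Limits of multiplicative inhomogeneous random graphs and L\'evy trees: the continuum graphs. \emph{Ann. Appl. Probab.} 32 (2022); arXiv:1804.05871.
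\bibitem{BDW} N.~Broutin, T.~Duquesne and M.~Wang. Limits of multiplicative inhomogeneous random graphs and L\'evy trees: limit theorems. \emph{Probab. Theory Related Fields} 181 (2021); arXiv:2002.02769.
\bibitem{DLG} T.~Duquesne and J.-F. Le Gall. Random trees, L\'evy processes and spatial branching processes. \emph{Ast\'erisque} 281 (2002).
\bibitem{Ha} T.~E. Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.} 56 (1960), 13--20.
\bibitem{NR} I.~Norros and H.~Reittu. On a conditionally Poissonian graph process. \emph{Adv. in Appl. Probab.} 38 (2006), 59--75.
\bibitem{Sa} O.~Safsafi. The diameter of the minimum spanning tree of the complete graph with inhomogeneous random weights. arXiv:2012.01664.
\bibitem{Se} T.~Sellke. On the asymptotic distribution of the size of a stochastic epidemic. \emph{J. Appl. Probab.} 20 (1983), 390--394.
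\end{thebibliography}
}
\end{document}
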